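# Minimax Weighted Expected Regret from Choices Alone, With and Without Randomization

Claude

*Autonomous unpublished manuscript*

## Abstract

Halpern and Leung characterized *minimax weighted expected regret* (MWER) by axioms on a family of preference orders, one for each menu. They left open the problem of characterizing it by *choice functions*, which record only the acts that are chosen. We give such a characterization for arbitrary state spaces, and show that choices determine the utility and the maximal weights. We then settle the harder case of an agent who can randomize, and whose menus are therefore convex. Here the same axioms characterize MWER if and only if there are at most two states. In general, we obtain a characterization by excluding choice cycles of every length, and we show that no condition on a bounded number of menus can do the same job. The weights are responsible for this: unweighted minimax expected regret needs no additional condition on cycles. Finally, we characterize likelihood updating by a weak form of dynamic consistency.

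## 1 Introduction

When an agent makes a decision, we see what she picks, but not how she ranks the options that she passes over. If she maximizes expected utility, little is lost: we can take away her favorite and ask again. If she minimizes regret, this does not work. Regret is measured against the best that the menu offers in each state, so removing one option can reorder the rest.

For example, suppose that a farmer must plant one of three crops, with the payoffs in Table 1. She entertains two forecasts. One says that the season will be dry, and has weight 1; the other says that it will be wet, and has weight 3/4. The MWER rule of Halpern and Leung [9] tells her to compute the expected regret of a crop under each forecast, multiply it by the weight of the forecast, and minimize the largest product. She plants barley.

| | Payoff (dry, wet) | Regret (dry, wet) | Largest weighted regret |
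|---|---|---|---|
| *millet* | 7, 0 | 0, 7 | 5.25 |
| *rice* | 0, 7 | 7, 0 | 7 |
| *barley* | 3, 2 | 4, 5 | 4 |

Table 1: The planting problem.

The representation theorem of [9] takes as given the farmer's entire ranking on this menu, including the fact that she puts millet above rice. Halpern and Leung point out that such rankings are hard to interpret as behavior, and conjecture that MWER can be characterized using choice functions instead. Our first theorem confirms this. It also dispenses with a finite state space and with a separate axiom of menu independence for constant acts.

Now suppose that the farmer can randomize, as decision makers in statistics and game theory usually can. She then plants millet with probability 4/7 and rice otherwise, for a weighted regret of 3. We no longer see her choose between two or three acts, since every menu contains all their mixtures. Her choices reveal much less, and the usual derivation of transitivity from menus with few elements is unavailable.

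Our main results say exactly what happens in this case. With two states, the axioms of the first theorem still characterize MWER. In general, they do so once we exclude cycles of choices among menus that offer the same best payoff in each state (Theorem 2). With three or more states, cycles of every length must be excluded. Indeed, for each $k$, there is an agent who satisfies the other axioms, and whose choices from any $k$ menus are exactly those of some MWER agent, but who is not an MWER agent (Theorem 3). For *minimax expected regret* (MER), where all weights are 1, the difficulty disappears (Theorem 4).

Choice functions for regret were studied by Hayashi [10] and Stoye [18], both of whom characterized MER; Hayashi also characterized a more general regret-based model. Our axioms are adapted from theirs. Our proof for finite menus follows Stoye's reduction of choices to a single order on regret profiles, which Lim and Park [12] have recently used for a dynamically consistent variant of minimax regret. The passage from sublinear functionals to weights is as in Chateauneuf and Faro [5] and in [9], whose journal version also obtains uniqueness from preference orders. Stoye treats randomization for probability-free minimax regret [18] and for several menu-independent rules, including maxmin expected utility [19]. To our knowledge, neither MWER nor MER has been characterized with randomization.

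The role of cycles has a counterpart in demand theory. The weak axiom of revealed preference implies the strong axiom for two goods (Rose [16]) but not for three (Gale [7]), and the shortest cycle can be arbitrarily long (Shafer [17]). Peters and Wakker [13] show that the same boundary between two and three dimensions governs single-valued choice from convex sets. These results do not apply directly here. Our choices can be multi-valued, states can be null, and every set of regret profiles touches all the coordinate hyperplanes. Moreover, we need a representation of a specific form, and a counterexample that satisfies Independence.

Sections 2 and 3 define weighted sets of probabilities and MWER choice functions. Section 4 gives the static characterizations, Section 5 deals with updating, and Section 6 concludes. The proofs of Theorems 1–4 are in the appendices.

## 2 Weighted Sets of Probabilities

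Let $S$ be a nonempty set of states, finite or infinite, with an algebra of *events*. Probability measures are finitely additive, and partitions consist of finitely many nonempty events. Let $V$ be the set of measurable functions $S\to[0,\infty)$ that take finitely many values. We write $1_E$ for the indicator of $E$, and $\mathbf 1$ for $1_S$.

A *weighted set* $\mathcal P^+$ is a set $\mathcal P$ of probability measures, with weights $\alpha_{\Pr}\in[0,1]$ whose supremum is 1. It affects decisions only through the functional
$$I(x)=\sup_{\Pr\in\mathcal P}\alpha_{\Pr}E_{\Pr}[x],\qquad x\in V.$$
This functional is monotone and sublinear, and $I(\mathbf 1)=1$. Call any functional on $V$ with these properties a *gauge*. The following standard fact shows that gauges and maximal weighted sets are the same thing.

**Lemma 1.** *Every gauge $I$ is the gauge of the weighted set that gives each $\Pr$ the weight*
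$$\alpha_{\Pr}=\max\{t\in[0,1]: tE_{\Pr}[x]\le I(x)\text{ for all }x\in V\}.$$
*Some measure gets weight 1, and no weighted set with gauge $I$ gives any measure a larger weight than this one does. If $I(x+\mathbf 1)=I(x)+1$ for all $x$, then the measures of weight 1 already have gauge $I$.*

*Proof.* The map $a\mapsto I(\max(a,0))$ is sublinear on simple functions. Given $x\in V$, the Hahn–Banach theorem provides a linear functional $L$ below this map with $L(x)=I(x)$. Since $L(-y)\le0$ for $y\in V$, we have $L=tE_{\Pr}$ for some $\Pr$ and some $t\le\alpha_{\Pr}$. Thus $I$ is the gauge of the weighted set, and taking $x=\mathbf 1$ gives a measure of weight 1. Maximality is immediate. For the last claim, choose $L$ for $x+\mathbf 1$. Then $L(x)+L(\mathbf 1)=I(x)+1$, which forces $L(\mathbf 1)=1$ and $L(x)=I(x)$. $\square$

If $I(1_E)>0$, *likelihood updating* [9] conditions on $E$ each $\Pr$ with $\Pr(E)>0$, and gives the result weight $\alpha_{\Pr}\Pr(E)/I(1_E)$. If several measures have the same conditional, the supremum of these weights is used. The resulting set $\mathcal P^+\mid E$ has gauge
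$$x\mapsto I(x1_E)/I(1_E).\tag{1}$$

## 3 MWER Choice Functions

We use the Anscombe–Aumann framework [2]. A *lottery* is a finitely supported probability on a set $Y$ of prizes. An *act* is a measurable function from $S$ to lotteries that takes finitely many values. Acts are mixed state by state, and we identify a lottery with the corresponding constant act. A utility $U:Y\to\mathbb R$ extends by expectation to a utility $u$ on lotteries.

We consider two settings. In the *pure* setting, $\langle A\rangle$ denotes the set $A$ itself; in the *randomized* setting, it denotes the convex hull of $A$. We list generators and sets of generators freely, as in $\langle A,f\rangle$. A *menu* is a set $\langle A\rangle$, where $A$ is a nonempty finite set of acts. A *choice function* $C$ assigns to each menu $M$ a nonempty subset $C(M)$ of $M$.

The *regret profile* of $f\in M$ is the element of $V$ given by
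$$r_M(f)(s)=\max_{g\in M}u(g(s))-u(f(s)).$$
If $U$ is nonconstant and $\mathcal P^+$ has gauge $I$, the associated *MWER choice function* is
$$C_{U,\mathcal P^+}(M)=\operatorname*{argmin}_{f\in M}I(r_M(f)).$$
It is an *MER choice function* if all the weights can be taken to be 1.

## 4 An Axiomatic Characterization of MWER

The axioms read the same in both settings. They are quantified over all menus, all acts, and all $p\in(0,1)$. For lotteries, write $l\succeq l'$ if $l\in C(\langle l,l'\rangle)$.

**Axiom 1.** *(Comparability of lotteries) $l\succeq l'$ or $l'\succeq l$.*

This is automatic in the pure setting. In the randomized setting, it says that the agent does not insist on mixing two lotteries.

**Axiom 2.** *(Nontriviality) $C(M)\ne M$ for some $M$.*

**Axiom 3.** *(Monotonicity) If $f\in M$, $g\in C(M)$, and $f(s)\succeq g(s)$ for all $s$, then $f\in C(M)$.*

Write $f_n\to f$ if these acts all lie in the convex hull of one finite set of acts and converge there in the Euclidean topology.

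**Axiom 4.** *(Continuity) If $f_n^i\to f^i$ for $i=1,\dots,m$, $g_n\in C(\langle f_n^1,\dots,f_n^m\rangle)$, and $g_n\to g$, then $g\in C(\langle f^1,\dots,f^m\rangle)$.*

**Axiom 5.** *(Ambiguity Aversion) If $f,g\in C(M)$ and $pf+(1-p)g\in M$, then $pf+(1-p)g\in C(M)$.*

**Axiom 6.** *(Independence) $C(pM+(1-p)h)=pC(M)+(1-p)h$.*

Say that $M$ and $M'$ are *matched* if, for each state $s$ and each act $f$ in either menu, the other menu contains an act $g$ with $g(s)\succeq f(s)$. In the planting problem, deleting barley gives a matched menu, while deleting rice does not.

**Axiom 7.** *(Independence of Never Strictly Optimal Alternatives, INA) If $M\subseteq M'$ are matched and $C(M')\cap M\ne\emptyset$, then $C(M)=C(M')\cap M$.*

**Theorem 1.** *In the pure setting, $C$ satisfies Axioms 1–7 if and only if $C=C_{U,\mathcal P^+}$ for some nonconstant $U$ and some weighted set $\mathcal P^+$. Moreover, $U$ is unique up to positive affine transformations, and the gauge of $\mathcal P^+$ is unique. In particular, there is exactly one maximal weighted set that represents $C$.*

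Thus, choices determine all the menu-dependent orders that are taken as primitive in [9].

For the randomized setting, we need a version of Richter's congruence axiom [14], restricted to matched menus. Indices in a cycle of length $k$ are read modulo $k$. Say that $C$ satisfies $\mathrm{INA}_k$ if, whenever $M_1,\dots,M_k$ are pairwise matched and $f_i\in C(M_i)$ and $f_{i+1}\in M_i$ for all $i$, we have $f_{i+1}\in C(M_i)$ for all $i$. Note that $\mathrm{INA}_2$ implies INA.

**Axiom 8.** *(Strong INA) $\mathrm{INA}_k$ holds for all $k\ge2$.*

**Theorem 2.** *In the randomized setting, $C$ satisfies Axioms 1–8 if and only if it is an MWER choice function. The uniqueness claims of Theorem 1 continue to hold. If $S$ has no partition into three events, then Axiom 8 can be omitted.*

Here is an outline of the proof. We first reduce $C$ to a choice function on sets of regret profiles, and use a connectedness argument to show that null events can be ignored. Next we consider menus that look like budget sets. On these, Axiom 8 gives a multiplicative form of cyclic monotonicity, from which we construct a gauge. It remains to show that the agent chooses *all* the minimizers of the gauge, and *only* these, from *every* menu. We do this by perturbing a supporting hyperplane.

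The next result shows that Axiom 8 cannot be simplified.

**Theorem 3.** *In the randomized setting, suppose that $S$ has a partition into three events. For each nonconstant $U$ and each $k\ge2$, there is a choice function $C_k$, ranking lotteries according to $U$, such that:*

*(a) $C_k$ satisfies Axioms 1–7;*

*(b) for any $k$ menus, there is a weighted set $\mathcal P^+$ such that $C_k$ and $C_{U,\mathcal P^+}$ agree on these menus;*

*(c) $C_k$ violates $\mathrm{INA}_{k+1}$, and so is not an MWER choice function.*

Consider any condition that, given the ranking of lotteries, constrains at most $k$ menus at a time. If MWER satisfies it, then by (b) so does $C_k$. Hence no collection of such conditions can replace Axiom 8. In particular, $\mathrm{INA}_k$ does not imply $\mathrm{INA}_{k+1}$, even given Axioms 1–7.

It is natural to ask whether this is caused by randomization alone, or by randomization together with weights. To answer this, we use a form of Stoye's betweenness axiom [18]. A menu $M$ has *state-independent outcome distributions* if $\{f(s):f\in M\}$ does not depend on $s$.

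**Axiom 9.** *(C-Betweenness) If $M$ has state-independent outcome distributions, $f,h\in M$, $h$ is constant, and $pf+(1-p)h\in C(M)$, then $h\in C(M)$.*

**Theorem 4.** *In the randomized setting, for every $S$, a choice function satisfies Axioms 1–7 and 9 if and only if it is an MER choice function.*

Table 2 summarizes the results.

| | Pure | Randomized, at most 2 states | Randomized, at least 3 states |
|---|---|---|---|
| MWER | Ax. 1–7 | Ax. 1–7 | Ax. 1–8; all cycle lengths needed |
| MER | see [10, 18] | Ax. 1–7, 9 | Ax. 1–7, 9 |

Table 2: Characterizations by choice functions.

## 5 Characterizing MWER with Likelihood Updating

In practice, we may see only one act chosen from each menu, with ties broken in some unknown way. In both settings, this is still enough to identify an MWER agent.

**Proposition 1.** *If $C$ and $C'$ are MWER choice functions and $C(M)\cap C'(M)\ne\emptyset$ for all $M$, then $C=C'$.*

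*Proof.* Let $u$ and $u'$ be the two utilities. Menus $\langle l,l'\rangle$ show that $u(l)>u(l')$ implies $u'(l)\ge u'(l')$. Since both are affine and nonconstant, we may take $u=u'$, with range containing $[-1,1]$.

Let $f\in C(M)$. By Independence, we may assume that all utilities in $M$ lie in $[-1/2,1/2]$. Let $I$ be the gauge of $C$, and let $x=r_M(f)$. We choose an act $g$ such that, for $\delta\in(0,1)$, the act $f_\delta=(1-\delta)f+\delta g$ is the only element of $C(\langle M,f_\delta\rangle)$. Every other act of this menu has the form $\theta f_\delta+(1-\theta)f'$, with $f'\in M$ and $\theta<1$.

If $I(x)>0$, let $g$ give a best outcome of $M$ in each state. The regret profile of $f_\delta$ is $(1-\delta)x$. That of any other act is $(1-\theta\delta)r_M(f'')$ for some $f''\in M$, so its gauge is at least $(1-\theta\delta)I(x)>(1-\delta)I(x)$.

If $I(x)=0$, then $I(1_{\{x>0\}})=0$, so $I(1_{\{x=0\}})=1$. Choose $g$ with $u\circ g=u\circ f+1/2$. On $\{x=0\}$, the regret of $f_\delta$ is 0, while that of any other act is at least $(1-\theta)\delta/2$. So again $f_\delta$ is the only minimizer.

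By hypothesis, $f_\delta\in C'(\langle M,f_\delta\rangle)$. Continuity gives $f\in C'(M)$. The reverse inclusion is symmetric. $\square$

Now let $C_E$ describe the agent's choices after she learns $E$. Let $fEh$ be the act equal to $f$ on $E$ and to $h$ elsewhere, and let $MEh=\{fEh:f\in M\}$. The dynamic consistency axiom MDC of [9] requires her ex ante and ex post rankings to agree completely. We require only that one plan that is chosen ex ante is also acceptable ex post.

**Weak MDC.** *For each $M$, there are $h\in M$ and $f\in C_E(M)$ such that $fEh\in C(MEh)$.*

**Theorem 5.** *In either setting, let $C=C_{U,\mathcal P^+}$ have gauge $I$, and suppose that $I(1_E)>0$. Then $C_E=C_{U,\mathcal P^+\mid E}$ if and only if $C_E$ satisfies Weak MDC and Axioms 1–7 (Axioms 1–8 in the randomized setting).*

*Proof.* Let $C'=C_{U,\mathcal P^+\mid E}$. As in [9], we have $r_{MEh}(fEh)=1_E\,r_M(f)$. By (1), for $f\in M$, we therefore have $fEh\in C(MEh)$ iff $f\in C'(M)$. So Weak MDC says exactly that $C_E(M)\cap C'(M)\neq\emptyset$ for all $M$. The result follows from Theorems 1 and 2 and Proposition 1. $\square$

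## 6 Conclusion

We have characterized MWER by choice functions, whether or not the agent can randomize. In both cases, choices identify the utility and the maximal weights. The two cases differ in how a violation can be detected. Without randomization, INA need only be imposed on pairs of menus. With randomization and at least three states, an agent can look exactly like an MWER agent on any fixed number of menus without being one.

We have restricted attention to acts with finitely many values and to finitely generated menus. More general acts, and countable additivity of the measures, would require further continuity assumptions, which we have not studied.

## Appendix A: Reduction to Regret Profiles

The arguments in this appendix apply to both settings.

We first check that MWER satisfies Axioms 1–8. On $\langle l,l'\rangle$, regret profiles are constant, so $u$ represents $\succeq$. This gives Axioms 1 and 2. Matched menus have the same best utility in each state, so the same function is minimized on all of them. This gives Axioms 7 and 8. Axioms 3 and 5 hold because $I$ is monotone and convex. Axiom 6 holds because mixing with $h$ multiplies regret profiles by $p$. Finally, weighted regret is continuous in the act and in the generators of the menu, and each act in a limit menu is a limit of acts in the approximating menus. This gives Axiom 4.

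For the converse, assume that $C$ satisfies Axioms 1–7.

**Lemma 2.** *The relation $\succeq$ is represented by the expectation $u$ of a nonconstant utility, which is unique up to positive affine transformations.*

*Proof.* By Independence, $l\succeq l'$ iff $pl+(1-p)m\succeq pl'+(1-p)m$. Suppose that transitivity fails, so that $a\succeq b\succeq d$ but not $a\succeq d$. By Axiom 1, $d\succeq a$. Each element $\alpha a+\beta b+\gamma d$ of $N=\langle a,b,d\rangle$ is the end of a chain
$$a\succeq b\succeq d\succeq(\alpha+\beta)a+\gamma d\succeq\alpha a+\beta b+\gamma d$$
in $N$. Starting from a chosen element and applying Monotonicity four times gives $a\in C(N)$. The last link shows that $N$ and $\langle a,d\rangle$ are matched. So INA gives $a\succeq d$, a contradiction.

Thus $\succeq$ is a weak order that satisfies independence. By Continuity, the sets $\{p:pl+(1-p)l'\succeq m\}$ and $\{p:m\succeq pl+(1-p)l'\}$ are closed. The mixture-space theorem [11] says that such an order has an affine representation, unique up to positive affine transformations. It is nonconstant by Axioms 2 and 3. $\square$

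Normalize $u$ so that there are lotteries with utilities $1$ and $-1$. For a simple function $a$ with $|a|\le1$, let $[a]$ be the act that mixes these two lotteries and has utility profile $a$. The map $a\mapsto[a]$ is affine.

A *regret menu* is a set $R=\langle A\rangle$, where $A\subseteq V$ is finite and $\min_{x\in A}x(s)=0$ for all $s$. For each menu $M$, the set $r_M(M)$ is a regret menu.

**Lemma 3.** *There is a choice function $c$ on regret menus such that $C(M)=\{f\in M:r_M(f)\in c(r_M(M))\}$. It has the following properties.*

- **(R1)** *$c(\lambda R)=\lambda c(R)$ for $\lambda>0$.*
- **(R2)** *If $x\in R$ and $x\le y\in c(R)$, then $x\in c(R)$.*
- **(R3)** *A mixture of two elements of $c(R)$ that lies in $R$ lies in $c(R)$.*
- **(R4)** *If $R\subseteq R'$ and $c(R')$ meets $R$, then $c(R)=c(R')\cap R$.*
- **(R5)** *Limits of chosen elements are chosen, as in Axiom 4, provided that all the functions involved are measurable with respect to one partition.*
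- **(R6)** *If $R\subseteq R'$ and each element of $R'$ is pointwise at least some element of $R$, then $c(R)=c(R')\cap R$.*

*If $C$ satisfies $\mathrm{INA}_k$, then so does $c$, with all regret menus counting as matched.*

*Proof.* By Monotonicity, whether an act of $M$ is chosen depends only on its utility profile. Suppose that $M$ and $M'$ have the same set $W$ of utility profiles. Then so does $N=\langle M,M'\rangle$, and $C(N)$ meets both $M$ and $M'$. By INA, the same profiles are chosen from all three menus. Call this set of profiles $\hat C(W)$.

For $|b|\le1$, Independence gives
$$\hat C(pW+(1-p)b)=p\hat C(W)+(1-p)b.$$
Taking $b=0$ shows that $c(R)=-\varepsilon^{-1}\hat C(-\varepsilon R)$ is the same for all small $\varepsilon>0$, and satisfies (R1). Given $M$, let $m$ be the pointwise maximum of $W$. Take $p$ small and $b=-pm/(1-p)$. Then $pW+(1-p)b=-p\,r_M(M)$, so $\hat C(W)=m-c(r_M(M))$, as required.

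Properties (R2)–(R5) and $\mathrm{INA}_k$ follow by applying the corresponding axioms to the menus $\{[-\varepsilon x]:x\in R\}$, which are pairwise matched. Property (R6) follows from (R2) and (R4). $\square$

Say that a gauge $I$ *represents* $c$ if $c(R)=\operatorname{argmin}_RI$ for all $R$. By Lemmas 1–3, Theorems 1 and 2 follow once we show that exactly one gauge represents $c$. Let
$$Z=\{x\in V:x\in c(\langle0,x\rangle)\},$$
and call an event $E$ *null* if $1_E\in Z$.

**Lemma 4.** *If $R$ meets $Z$, then $c(R)=R\cap Z$. The null events are closed under measurable subsets and finite unions, $S$ is not null, and $x\in Z$ iff $\{x>0\}$ is null.*

*Proof.* If $0\in R$, then $0\in c(R)$ by (R2), so $c(R)=R\cap Z$ by (R4). In general, apply this to $\langle R,0\rangle$ and use (R4) again. Applying (R1)–(R3) to menus that contain 0 now shows that $Z$ is a convex cone that is closed downward in $V$. By Lemma 2, $\mathbf 1\notin Z$. The remaining claims follow, since elements of $V$ take finitely many values. $\square$

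Any gauge that represents $c$ has zero set $Z$. By monotonicity and subadditivity, it therefore ignores values on null events.

Suppose that, for each event, either it or its complement is null. Assigning 0 to null events and 1 to the others then defines a probability measure $\Pr$. Each partition has exactly one non-null cell, so each regret menu meets $Z$. By Lemma 4, $E_{\Pr}$ represents $c$, and by the preceding remark no other gauge does. This proves the converse directions of Theorems 1, 2, and 4 in this case.

*In Appendices B, C, and E, we may therefore fix an event $E_0$ such that neither $E_0$ nor its complement is null.*

## Appendix B: Proof of Theorem 1

Let $a=1_{E_0}$ and $b=\mathbf 1-a$. For each nonempty finite $A\subseteq V$ and each $K>0$, the set $A_K=A\cup\{Ka,Kb\}$ is a regret menu. For all large $K$, we have $c(A_K)\subseteq A$. Otherwise, dividing by $K$ and using (R1) and (R5) would put $a$ or $b$ in $c(\{0,a,b\})=\{0\}$.

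If $K<K'$ are both large, then (R6) and (R4) show that $c(A_K)$ and $c(A_{K'})$ both equal $c(A_K\cup A_{K'})\cap A$. Call this eventual value $c^*(A)$. By (R4), $c^*$ extends $c$, and it satisfies (R4) on all nonempty finite subsets of $V$. A choice function with this property on all finite sets selects the best elements of a weak order (Arrow [3]). Denote this order by $\unrhd$. It is invariant under positive scaling, and $x\le y$ implies $x\unrhd y$.

The order is closed under limits of sequences that are measurable with respect to one partition. To see this, suppose that $x_n\unrhd y_n$, $x_n\to x$, and $y_n\to y$, with all terms at most $L\mathbf 1$. Choose $K$ such that $Ka$ and $Kb$ are strictly worse than $L\mathbf 1$. Then $x_n\in c(\{x_n,y_n,Ka,Kb\})$, and (R5) gives $x\unrhd y$.

If $\mathbf 1\unrhd\lambda\mathbf 1$ for some $\lambda<1$, then scaling, transitivity, and closedness give $\mathbf 1\unrhd0$, contrary to Lemma 4. So larger constants are strictly worse. By closedness and the connectedness of $[0,\infty)$, each $x$ is indifferent to exactly one constant $I(x)\mathbf 1$. The function $I$ is monotone and positively homogeneous, $I(\mathbf 1)=1$, and $c(R)=\operatorname{argmin}_RI$.

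Suppose that $I(x)=I(y)$, and let $z$ be a mixture of $x$ and $y$. If $I(z)>I(x)$, then $c(\{x,y,z\}_K)=\{x,y\}$ for large $K$, contrary to (R3). By homogeneity, $I$ is therefore subadditive on pairs on which it is positive. In particular, for all $x$ and $y$,
$$I(x+y)\le I(x+\varepsilon\mathbf 1)+I(y+\varepsilon\mathbf 1).$$
Closedness gives $I(x+\varepsilon\mathbf 1)\to I(x)$ as $\varepsilon\to0$. So $I$ is a gauge.

Finally, any gauge that represents $c$ is positive at $a$ and $b$. It therefore also represents $c^*$, and hence equals $I$. $\square$

## Appendix C: Proof of Theorem 2

We now work in the randomized setting. Lemmas 5–8 use only Axioms 1–7.

**Lemma 5.** *Let $x\in c(R)\setminus Z$ and $0<\lambda<1$. Then (a) $\lambda x\notin R$, and (b) $c(\langle R,\lambda x\rangle)=\{\lambda x\}$.*

*Proof.* (a) Suppose that $\lambda x\in R$. Let $Q_j=\langle R,\lambda^jR\rangle$, the union of the sets $tR$ for $\lambda^j\le t\le1$. By (R1) and (R6), $\lambda^jx\in c(Q_j)$. If $\lambda^ix\in c(Q_j)$ with $1\le i\le j$, then $c(Q_j)$ meets $\lambda^{i-1}R$, so $\lambda^{i-1}x\in c(Q_j)$ by (R4). Hence $x\in c(Q_j)$ for all $j$. By (R5), $x\in c(\langle R,0\rangle)\subseteq Z$, a contradiction.

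(b) By Lemma 4, $R$ does not meet $Z$. Since $\lambda x\in c(Q_1)$, (R4) gives $c(\langle R,\lambda x\rangle)=c(Q_1)\cap\langle R,\lambda x\rangle$. Every other point of $\langle R,\lambda x\rangle$ has the form $tw$, with $w\in R$ and $t>\lambda$. Since $\lambda w\in Q_1$, part (a) shows that $tw\notin c(Q_1)$. $\square$

Fix a partition $\Pi$ that refines $\{E_0,S\setminus E_0\}$, and identify the $\Pi$-measurable elements of $V$ with $\mathbb R_+^\Pi$. Regret menus are then the polytopes in this orthant that meet every coordinate hyperplane. Let $T$ be the set of non-null cells, so that $|T|\ge2$. Let $\pi$ set the coordinates outside $T$ to zero.

**Lemma 6.** *$c(R)=\{x\in R:\pi x\in c(\pi R)\}$.*

*Proof.* If $0\in\pi R$, this follows from Lemma 4. So assume that $R_0=\pi R$ does not contain 0, and that there are null cells. Let $z$ be 0 on $T$ and $K$ elsewhere, where $K>0$ bounds all coordinates in $R$. Write $Q^z=\langle Q,Q+z\rangle$.

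We claim that, for each regret menu $Q=\pi Q$ not containing 0, the set $c(Q^z)$ contains $x+z$ for some $x\in c(Q)$. Fix $\tau\in(0,1)$, and for $t\in[0,1]$ define the regret menu
$$F_t=\{(1-\sigma)x+\sigma z/\tau:x\in Q,\ 0\le\sigma\le t\}.$$
Call $\sigma$ the *height* of a point; it is a linear function of the point. The points of $c(F_0)$ have height 0. By Lemma 4, $c(F_1)=\{z/\tau\}$, which has height 1.

Consider the set of $t$ for which $c(F_t)$ has a point of height at most $\tau$, and the set for which it has a point of height at least $\tau$. These sets are nonempty, are closed by (R5), and cover $[0,1]$. So they intersect. By (R3), some $c(F_t)$ has a point of height exactly $\tau$, and by (R4) this point is in $c(F_\tau)$.

Now $F_\tau=\langle Q,(1-\tau)Q+z\rangle$. Letting $\tau\to0$ along a subsequence gives $x+z\in c(Q^z)$ for some $x\in Q$. By (R2) and (R6), $x\in c(Q)$. This proves the claim.

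Given any $x\in c(R_0)$, apply the claim to $Q=\langle R_0,\lambda x\rangle$. By Lemma 5(b), $\lambda x+z\in c(Q^z)$. Letting $\lambda\to1$ gives $x+z\in c(R_0^z)$.

Let $R'=R_0+\{y:0\le y\le z\}$. By (R6), $x+z\in c(R')$ for all $x\in c(R_0)$. So (R2) shows that $y\in R'$ is chosen if $\pi y\in c(R_0)$. Conversely, if $y\in c(R')$, then $\pi y\in c(R')\cap R_0=c(R_0)$. Thus $c(R')=\{y\in R':\pi y\in c(R_0)\}$. This set meets $R\subseteq R'$, so (R4) completes the proof. $\square$

We may therefore work in $\mathbb R_+^T$, where the only element of $Z$ is 0. Write $\mu\gg0$ if all coordinates of $\mu\in\mathbb R^T$ are positive. For such $\mu$, let
$$B(\mu)=\{x\in\mathbb R_+^T:\mu\cdot x=1\},\qquad D(\mu)=c(B(\mu)).$$
The set $B(\mu)$ is a regret menu because $|T|\ge2$.

**Lemma 7.** *Suppose that $x\in D(\mu)$, $t>0$, and $tx\in R$.*

*(a) If $\mu\cdot y\ge t$ for all $y\in R$, then $tx\in c(R)$.*

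*(b) If $y\in c(R)$, then $\mu\cdot y\le t$.*

*Proof.* (a) By (R6), $tx\in c(\langle tB(\mu),R\rangle)$. Now apply (R4).

(b) Suppose that $\mu\cdot y>t$. For large $K$, let
$$Q=(R+\mathbb R_+^T)\cap[0,K]^T,\qquad H=\{v\in[0,K]^T:\mu\cdot v\ge t\}.$$
Both polytopes contain each vector with one coordinate 0 and all others $K$. So $Q$, $H$, and $Q\cap H$ are regret menus. We have $y\in c(Q)$ by (R6), and $tx\in c(H)$ by (a). Both points lie in $Q\cap H$. Two applications of (R4) give $y\in c(Q\cap H)\subseteq c(H)$. But $H$ contains $ty/(\mu\cdot y)$, contrary to Lemma 5(a). $\square$

In particular, if $x\in D(\mu)$ and $x'\in D(\mu')$, then taking $R=B(\mu')$ and $t=1/(\mu'\cdot x)$ in (b) gives
$$(\mu\cdot x')(\mu'\cdot x)\le1.\tag{2}$$

Call $J:\mathbb R_+^T\to\mathbb R$ *admissible* if it is monotone, sublinear, and positive except at 0, and $D(\mu)\subseteq\operatorname{argmin}_{B(\mu)}J$ for all $\mu\gg0$.

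**Lemma 8.** *If $J$ is admissible, then $c(R)=\operatorname{argmin}_RJ$ for all regret menus $R\subseteq\mathbb R_+^T$. Any two admissible functions are proportional.*

*Proof.* The case $0\in R$ is clear, so rescale $R$ so that $\min_RJ=1$. The set $G=\{x\ge0:J(x)\le1\}$ is compact, convex, and closed downward in the orthant. Separate $R$ from the open convex set $\{v\in\mathbb R^T:J(\max(v,0))<1\}$. This gives $\mu\ge0$ with $\mu\cdot x\le1$ on $G$ and $\mu\cdot x\ge1$ on $R$; some coordinates of $\mu$ may vanish. Choose $K$ such that $[0,K]^T$ contains $R$ and $2G$, and let
$$F=\{x\in G:\mu\cdot x=1\},\qquad H=\{y\in[0,K]^T:\mu\cdot y\ge1\}.$$
Then $R\subseteq H$ and $F\cap R=\operatorname{argmin}_RJ$. By (R4), it suffices to show that $c(H)=F$.

Given $\nu\gg0$, let $\mu_\varepsilon=\mu+\varepsilon\nu$. Let $x_\varepsilon$ be a point of $D(\mu_\varepsilon)$, rescaled so that $J(x_\varepsilon)=1$. By admissibility, $x_\varepsilon$ maximizes $\mu_\varepsilon\cdot x$ on $G$. So $t_\varepsilon=\mu_\varepsilon\cdot x_\varepsilon\to1$ as $\varepsilon\to0$, and along a subsequence $x_\varepsilon\to x_\nu\in F$. For $y\in F$, we have
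$$1+\varepsilon\nu\cdot y\le t_\varepsilon\le1+\varepsilon\nu\cdot x_\varepsilon,$$
so $x_\nu$ maximizes $\nu\cdot x$ on $F$. Lemma 7(a) gives $x_\varepsilon\in c(\langle t_\varepsilon H,x_\varepsilon\rangle)$, so $x_\nu\in c(H)$ by (R5).

*First, $F\subseteq c(H)$.* The set $F'=F\cap c(H)$ is compact and convex, and it contains a maximizer over $F$ of each $\nu\gg0$. If some $y\in F$ were outside $F'-\mathbb R_+^T$, it would be strictly separated from $F'$ by some $\nu\ge0$, and hence by some $\nu\gg0$. This is impossible. So each point of $F$ lies below a point of $F'$, and is chosen by (R2).

*Second, $c(H)\subseteq F$.* Suppose that $y\in c(H)\setminus G$. Since $G$ is closed downward, separation gives $\nu\gg0$ with $\nu\cdot y>\max_{x\in G}\nu\cdot x$. For this $\nu$, let $w_\varepsilon=x_\varepsilon/(\mu\cdot x_\varepsilon)$. Along our subsequence, $w_\varepsilon\to x_\nu$, and eventually $w_\varepsilon\in H$. Lemma 7(b) gives
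$$1+\varepsilon\nu\cdot y\le\mu_\varepsilon\cdot y\le\mu_\varepsilon\cdot w_\varepsilon=1+\varepsilon\nu\cdot w_\varepsilon.$$
Hence $\nu\cdot y\le\nu\cdot x_\nu$, a contradiction. So $c(H)\subseteq G\cap H=F$.

For uniqueness, let $h(\mu)=\max_{x\in G}\mu\cdot x$ for $\mu\gg0$. This function is convex and positive. Wherever it is differentiable, the maximizer is unique and equals $\nabla h(\mu)$, so $D(\mu)=\{\nabla\log h(\mu)\}$. Thus $D$ determines the gradient of the locally Lipschitz function $\log h$ almost everywhere, and so determines $h$ up to a factor. Finally, $J(x)=\sup_{\mu\gg0}\mu\cdot x/h(\mu)$. $\square$

The next lemma uses a multiplicative form of Rockafellar's construction [15], familiar from the theory of homothetic demand [20].

**Lemma 9.** *If Axiom 8 holds, or if $|T|=2$, then there is an admissible function.*

*Proof.* We first show that, whenever $x_i\in D(\mu_i)$ for $i=1,\dots,k$,
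$$\prod_{i=1}^k\mu_i\cdot x_{i+1}\le1.\tag{3}$$

Assume Axiom 8, and suppose that the product is $\rho^k$ with $\rho>1$. We can choose $t_i>0$ such that $t_{i+1}\,\mu_i\cdot x_{i+1}=\rho t_i$ for all $i$. Let $R_i=\langle t_iB(\mu_i),\rho t_iB(\mu_i)\rangle$. Then $t_ix_i\in c(R_i)$ by (R6), and $t_{i+1}x_{i+1}\in R_i$. By $\mathrm{INA}_k$, $t_{i+1}x_{i+1}\in c(R_i)$. But $\rho^{-1}t_{i+1}x_{i+1}\in R_i$, contrary to Lemma 5(a).

Assume instead that $|T|=2$. We use the identity
$$(\mu\cdot x)(\mu'\cdot x')-(\mu\cdot x')(\mu'\cdot x)=\det(\mu,\mu')\det(x,x').$$
Order the nonzero vectors of the quadrant by angle. Choose $j$ such that $\mu_j$ has the largest angle and, subject to this, $x_j$ has the largest angle. By (2) and the identity, $x_j$ has the largest angle among all the $x_i$. The identity then gives
$$(\mu_{j-1}\cdot x_j)(\mu_j\cdot x_{j+1})\le\mu_{j-1}\cdot x_{j+1}.$$
So deleting $j$ from the cycle does not decrease the product, and (3) follows by induction.

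Now fix $\mu_0\gg0$ and $x_0\in D(\mu_0)$, and define
$$J(y)=\sup\ (\mu_0\cdot x_1)(\mu_1\cdot x_2)\cdots(\mu_k\cdot y).$$
The supremum is over all $k\ge0$ and all pairs $(\mu_i,x_i)$, $1\le i\le k$, with $x_i\in D(\mu_i)$. This function is monotone and sublinear, and $J(y)\ge\mu_0\cdot y$. If $x\in D(\mu)$, then (3) gives $J(x)\le1/(\mu\cdot x_0)<\infty$. Appending $(\mu,x)$ to a chain gives $J(y)\ge J(x)\,\mu\cdot y$, so $x$ minimizes $J$ on $B(\mu)$.

It remains to show that $J$ is finite everywhere. Fix $s\in T$, and let $\mu_s\to\infty$ while the other coordinates of $\mu$ equal 1. The menus $B(\mu)$ converge to a menu that contains 0, so by (R5) their chosen points converge to 0. Points of $B(\mu)$ with $x_s=0$ have coordinate sum 1, so some chosen point has $x_s>0$. Hence $J$ is finite at the $s$th unit vector. By sublinearity, it is finite everywhere. $\square$

We can now finish the proof of Theorem 2. If $S$ has no partition into three events, then $|T|=2$, so Lemma 9 applies in both cases of the theorem. By Lemmas 6 and 8, $I_\Pi(x)=J(\pi x)/J(\pi\mathbf 1)$ represents $c$ on $\Pi$-measurable regret menus. It is the only gauge on $\mathbb R_+^\Pi$ that does so, because any such gauge ignores null cells and restricts to an admissible function.

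By this uniqueness, $I_{\Pi'}$ extends $I_\Pi$ whenever $\Pi'$ refines $\Pi$. Any finitely many elements of $V$ are measurable with respect to a common such partition. So the functions $I_\Pi$ combine into the unique gauge on $V$ that represents $c$. $\square$

## Appendix D: Proof of Theorem 3

The construction adapts Asplund's observation [4] that a plane rotation through a small angle is cyclically monotone for short cycles but not for long ones. Choose $\varepsilon$ with
$$\tan\frac{\pi}{k+1}<\varepsilon<\tan\frac\pi k,$$
where the upper bound is $\infty$ if $k=2$. Let $e=(1,1,1)/\sqrt3$, and define a linear map on $\mathbb R^3$ by
$$Ax=x+\varepsilon\bigl(3(e\cdot x)e+e\times x\bigr).$$
All entries of $A$ are positive, and $Ax\cdot x>0$ for $x\ne0$.

For each nonempty polytope $R\subseteq\mathbb R_+^3$, there is exactly one point $x=x(R)\in R$ such that
$$Ax\cdot(y-x)\ge0\quad\text{for all }y\in R.\tag{4}$$
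For existence, apply Brouwer's theorem to the map that sends $x$ to the point of $R$ nearest $x-Ax$. For uniqueness, note that two solutions satisfy $A(x-x')\cdot(x-x')\le0$.

Choose states $s_1,s_2,s_3$, one in each cell of the given partition. Given $M$, restrict its regret profiles to these states, obtaining a polytope $R$. Let $C_k(M)$ consist of the acts whose restricted profile is $x(R)$.

*(a)* If $0\in R$, then $x(R)=0$. So $u$ represents $\succeq$, and Axioms 1 and 2 hold. If $y\in R$ and $y\le x(R)$, then $y=x(R)$: this is clear if $x(R)=0$, and otherwise follows from (4) and $Ax(R)\gg0$. This gives Axiom 3. Axiom 5 holds because regret is affine on each menu. Condition (4) is preserved by limits, by scaling, and by passing to a smaller polytope that contains $x$. This gives Axioms 4, 6, and 7.

*(b)* Write $x_j=a_je+w_j$ with $w_j\perp e$. Identify $e^\perp$ with $\mathbb C$, so that $A$ acts on it as multiplication by $1+i\varepsilon$. For a cycle $x_1,\dots,x_q$ with $2\le q\le k$, expand $w_j=\sum_{l=0}^{q-1}\hat w_l\exp(ij\theta_l)$, where $\theta_l=2\pi l/q$. Then
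$$\sum_jAx_j\cdot(x_j-x_{j+1})=\frac{1+3\varepsilon}2\sum_j(a_j-a_{j+1})^2+q\sum_{l=1}^{q-1}|\hat w_l|^2(1-\cos\theta_l-\varepsilon\sin\theta_l).$$
Each factor $1-\cos\theta_l-\varepsilon\sin\theta_l$ equals $2\sin\frac{\theta_l}2\bigl(\sin\frac{\theta_l}2-\varepsilon\cos\frac{\theta_l}2\bigr)$, which is positive because $\varepsilon<\tan(\pi/k)$. So the sum is positive unless all the $x_j$ are equal. If the $x_j$ are distinct points of $\mathbb R_+^3$ with $Ax_j\cdot x_j=1$, the inequality of arithmetic and geometric means gives
$$\prod_jAx_j\cdot x_{j+1}<1.\tag{5}$$

Now take $k$ menus. The nonzero points $x(R)$ for these menus lie on $m\le k$ distinct rays. If $m=0$, the uniform measure on $\{s_1,s_2,s_3\}$ reproduces the choices. Otherwise, let $x_1,\dots,x_m$ span the rays, with $Ax_j\cdot x_j=1$.

We construct multipliers in the manner of Afriat [1]. By (5), there is $\eta>1$ such that the edge weights $\eta\,Ax_i\cdot x_j$, for $i\ne j$, have product at most 1 around every simple cycle. Let $v_j$ be the largest product along a simple path that ends at $j$, counting the empty path as 1. Then $v_j\ge v_i\eta\,Ax_i\cdot x_j>v_iAx_i\cdot x_j$ for $i\ne j$. Define
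$$J(y)=\max_i\ v_i\bigl(Ax_i\cdot y+\delta\operatorname{dist}(y,\mathbb Rx_i)\bigr).$$
This function is sublinear and is positive on $\mathbb R_+^3\setminus\{0\}$. For small $\delta>0$, it is monotone, since $Ax_i\gg0$, and it satisfies $J(x_j)=v_j$ for all $j$.

If $x(R)=tx_j$ with $t>0$, then (4) gives $Ax_j\cdot y\ge t$ for all $y\in R$. So $J(y)\ge tv_j$, with equality exactly when $y=tx_j$. If $x(R)=0$, then $x(R)$ is again the only minimizer of $J$ on $R$. Thus the gauge $x\mapsto J(x(s_1),x(s_2),x(s_3))/J(1,1,1)$ reproduces $C_k$ on the given menus. Now apply Lemma 1.

*(c)* Let $\theta=2\pi/(k+1)$ and $x_j=(1,1,1)+w_j$, where $w_j=\exp(ij\theta)\in e^\perp$. These $k+1$ points are distinct and have positive coordinates, and
$$Ax_j\cdot(x_{j+1}-x_j)=\cos\theta+\varepsilon\sin\theta-1>0,$$
because $\varepsilon>\tan(\theta/2)$. Let $R_j$ be the convex hull of $x_{j+1}$ and the triangle $\{y\ge0:Ax_j\cdot y=Ax_j\cdot x_j\}$. Then $R_j$ meets every coordinate plane, and $x(R_j)=x_j$.

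View vectors as functions that are constant on the three cells. For small $\lambda>0$, the menus $\{[-\lambda y]:y\in R_j\}$ are pairwise matched. The only act chosen from the $j$th menu is $[-\lambda x_j]$, although $[-\lambda x_{j+1}]$ is available. This violates $\mathrm{INA}_{k+1}$. $\square$

## Appendix E: Proof of Theorem 4

First let $C$ be an MER choice function, and let $M$, $f$, and $h$ be as in Axiom 9. The regret profile of $h$ is constant, so maximum expected regret is affine on the segment from $f$ to $h$. If an interior point of the segment is a minimizer, then so is $h$. Thus Axiom 9 holds.

Conversely, assume Axioms 1–7 and 9, and use the notation of Appendix C. Write $\mathbf 1_T=\pi\mathbf 1$, and define
$$P=\{\mu\gg0:\mathbf 1_T\in D(\mu)\},\qquad J(x)=\sup_{\mu\in P}\mu\cdot x.$$
The elements of $P$ are probability vectors. We show that $P\neq\emptyset$ and that $J$ is admissible.

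*Step 1: If $\mu\gg0$ is a probability vector and $D(\mu)$ contains some $x\gg0$, then $\mu\in P$.*

Since $x$ is in the relative interior of $B(\mu)$, we can write $x=px'+(1-p)\mathbf 1_T$ with $x'\in B(\mu)$ and $p\in(0,1)$. Let $R=\langle B(\mu),\mathbf 1,K\mathbf 1\rangle$, where $K$ is large. By (R6) and Lemma 6, $px'+(1-p)\mathbf 1\in c(R)$. In each state, the values taken by $R$ form the interval $[0,K]$. So the corresponding menu of acts has state-independent outcome distributions, and Axiom 9 gives $\mathbf 1\in c(R)$. By Lemma 6 and (R6) again, $\mathbf 1_T\in D(\mu)$.

*Step 2: For each $w\gg0$ and all small $\varepsilon>0$, there are $\mu_\varepsilon\in P$ and $y_\varepsilon\in(\mu_\varepsilon\cdot w)D(\mu_\varepsilon)$ such that, as $\varepsilon\to0$, we have $y_\varepsilon\ge w-o(1)\mathbf 1_T$ and $\mu_\varepsilon\cdot w\to J(w)$.*

We use the standard fixed-point argument for market equilibrium [6, 8]. Let $\Delta_\varepsilon$ be the set of probability vectors with all coordinates at least $\varepsilon$. Consider the correspondence
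$$(\mu,y)\mapsto\Bigl(\operatorname*{argmin}_{\nu\in\Delta_\varepsilon}\nu\cdot(y-w)\Bigr)\times(\mu\cdot w)D(\mu)$$
on $\Delta_\varepsilon\times[0,\|w\|_\infty/\varepsilon]^T$. By (R3) and (R5), it has nonempty convex values and a closed graph. Kakutani's theorem gives a fixed point $(\mu_\varepsilon,y_\varepsilon)$, at which
$$\nu\cdot(y_\varepsilon-w)\ge\mu_\varepsilon\cdot(y_\varepsilon-w)=0\quad\text{for all }\nu\in\Delta_\varepsilon.$$
Taking $\nu$ to be each vertex of $\Delta_\varepsilon$ shows that, for small $\varepsilon$,
$$y_\varepsilon\ge w-2\varepsilon\|y_\varepsilon\|_1\mathbf 1_T.$$

We claim that $\varepsilon\|y_\varepsilon\|_1\to0$. If not, then $\|y_\varepsilon\|_1\ge\delta/\varepsilon$ along a subsequence, for some $\delta>0$. The vector $y_\varepsilon/\|y_\varepsilon\|_1$ is chosen from the menu $(\mu_\varepsilon\cdot w)\|y_\varepsilon\|_1^{-1}B(\mu_\varepsilon)$. The vertices of these menus are bounded by $\|w\|_\infty/\delta$, and the vertex corresponding to the largest coordinate of $\mu_\varepsilon$ tends to 0. Passing to a further subsequence, (R5) gives a nonzero point of $\mathbb R_+^T$ that is chosen from a menu containing 0. This contradicts Lemma 4, and proves the claim.

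So $y_\varepsilon\ge w-o(1)\mathbf 1_T$. In particular, $y_\varepsilon\gg0$ for small $\varepsilon$, and $\mu_\varepsilon\in P$ by Step 1. The menu $(\mu_\varepsilon\cdot w)B(\mu_\varepsilon)$ contains $(\mu_\varepsilon\cdot w)\mathbf 1_T$. So Lemma 7(b) gives $\mu\cdot y_\varepsilon\le\mu_\varepsilon\cdot w$ for every $\mu\in P$. Hence
$$J(w)-o(1)\le J(y_\varepsilon)\le\mu_\varepsilon\cdot w\le J(w).$$

*Step 3: $J$ is admissible.*

Since $P\neq\emptyset$, the function $J$ is monotone, sublinear, and positive except at 0. Suppose that $x\in D(\mu)$, and that $J(v)<J(x)$ for some $v\in B(\mu)$. By adding a small constant to $v$, we can arrange that $v\gg0$ and $\mu\cdot v>1$, while still $J(v)<J(x)$. Let $w=(1-\theta)x+\theta v$, with $\theta>0$ small enough that $J(w)>J(v)$. Then $w\gg0$ and $\mu\cdot w>1$.

Apply Step 2 to $w$. For small $\varepsilon$, we have $\mu_\varepsilon\cdot w>J(v)\ge\mu_\varepsilon\cdot v$, and hence $\mu_\varepsilon\cdot x>\mu_\varepsilon\cdot w$. We also have $\mu\cdot y_\varepsilon>1$. So the point $x'=y_\varepsilon/(\mu_\varepsilon\cdot w)$ of $D(\mu_\varepsilon)$ satisfies $(\mu\cdot x')(\mu_\varepsilon\cdot x)>1$, contrary to (2).

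The argument at the end of Appendix C now gives a gauge $I$ that represents $c$. Since $P$ consists of probability vectors for every partition, $I(x+\mathbf 1)=I(x)+1$ for all $x$. By Lemma 1, $C$ is an MER choice function. $\square$

## References

[1] S. N. Afriat. The construction of utility functions from expenditure data. *International Economic Review* 8:67–77, 1967.

[2] F. J. Anscombe and R. J. Aumann. A definition of subjective probability. *Annals of Mathematical Statistics* 34:199–205, 1963.

[3] K. J. Arrow. Rational choice functions and orderings. *Economica* 26:121–127, 1959.

[4] E. Asplund. A monotone convergence theorem for sequences of nonlinear mappings. *Proceedings of Symposia in Pure Mathematics* 18(1):1–9, 1970.

[5] A. Chateauneuf and J. H. Faro. Ambiguity through confidence functions. *Journal of Mathematical Economics* 45:535–558, 2009.

[6] G. Debreu. Market equilibrium. *Proceedings of the National Academy of Sciences* 42:876–878, 1956.

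[7] D. Gale. A note on revealed preference. *Economica* 27:348–354, 1960.

[8] D. Gale. The law of supply and demand. *Mathematica Scandinavica* 3:155–169, 1955.

[9] J. Y. Halpern and S. Leung. Weighted sets of probabilities and minimax weighted expected regret: new approaches for representing uncertainty and making decisions. *Proc. UAI*, 2012; arXiv:1210.4853. Journal version: *Theory and Decision* 79:415–450, 2015.

[10] T. Hayashi. Regret aversion and opportunity dependence. *Journal of Economic Theory* 139:242–268, 2008.

[11] I. N. Herstein and J. Milnor. An axiomatic approach to measurable utility. *Econometrica* 21:291–297, 1953.

[12] C. Lim and Y. Park. Dynamically consistent statistical decisions. arXiv:2607.10519, 2026.

[13] H. Peters and P. Wakker. Independence of irrelevant alternatives and revealed group preferences. *Econometrica* 59:1787–1801, 1991.

[14] M. K. Richter. Revealed preference theory. *Econometrica* 34:635–645, 1966.

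[15] R. T. Rockafellar. Characterization of the subdifferentials of convex functions. *Pacific Journal of Mathematics* 17:497–510, 1966.

[16] H. Rose. Consistency of preference: the two-commodity case. *Review of Economic Studies* 25:124–125, 1958.

[17] W. Shafer. Revealed preference cycles and the Slutsky matrix. *Journal of Economic Theory* 16:293–309, 1977.

[18] J. Stoye. Axioms for minimax regret choice correspondences. *Journal of Economic Theory* 146:2226–2251, 2011.

[19] J. Stoye. Choice theory when agents can randomize. *Journal of Economic Theory* 155:131–151, 2015.

[20] H. R. Varian. Non-parametric tests of consumer behaviour. *Review of Economic Studies* 50:99–110, 1983.
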